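\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RQ}{\mathcal{R}_p^\sigma}
\newcommand{\Sn}{\mathfrak{S}}
\newcommand{\Wn}{\mathfrak{W}}
\newcommand{\Sd}{\overline{\mathfrak{S}}}
\newcommand{\Wd}{\overline{\mathfrak{W}}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Sgn}{Sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\begin{document}

\title{An elementary proof of the nodal domain theorems\\ for $p$-Laplacians on signed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the nodal domain theorems of Ge, Liu and Zhang for $p$-Laplacians on signed graphs. It covers strong, weak and dual nodal domains, eigenfunctions with minimal support, and the case $p=1$. No deformation lemma or nonsmooth critical point theory is needed, because each bound is obtained by testing the Rayleigh quotient on a linear subspace. For $p>1$, the bounds for weak nodal domains and for minimal supports come from a single inequality. The same inequality yields the lower bounds without graph surgery, and extends the Fiedler zero set estimate of Ge and Liu from $p=2$ to all $p>1$.
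\end{abstract}

\section{Introduction}

A nodal domain theorem compares the sign pattern of an eigenfunction with the position of its eigenvalue in the spectrum. For graph Laplacians, the basic result is due to Davies, Gladwell, Leydold and Stadler \cite{DGLS}. Mohammadian \cite{Moh} and Ge and Liu \cite{GL} treated arbitrary symmetric matrices, that is, linear operators on signed graphs. Nonlinear versions on unsigned graphs were found by Tudisco and Hein \cite{TH}, by Chang, Shao and Zhang \cite{CSZ}, and by Deidda, Putti and Tudisco \cite{DPT}; see the survey \cite{DTZ}. Ge, Liu and Zhang \cite{GLZ} combined the two directions. Their main result is the set of upper bounds \cite[Theorems 1--4]{GLZ}, which we restate with the same numbers in Section~\ref{sec:upper}.

Theorems 1 and 2 follow from Courant's argument: the Rayleigh quotient is at most $\lambda$ on the span of the restrictions of an eigenfunction to its nodal domains, and at least $\lambda$ for dual nodal domains. The difficulty lies in Theorems 3 and 4, where equality has to be analysed. Following \cite{TH}, the proof in \cite{GLZ} uses the deformation lemma to produce a second eigenfunction inside an extremal test space. The dual bounds need a further deformation by an odd homeomorphism, and the case $p=1$ needs its nonsmooth version and Clarke's calculus. We know of no earlier proof for general $p$ that avoids deformations. For $p=2$, Lin \cite{Lin} recently gave short proofs of upper and lower bounds by means of congruences, Parter vertices and Schur complements. This is the earlier work closest to ours in spirit, although its tools are specific to quadratic forms.

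In this paper, we prove Theorems 1--4 in full by an elementary argument. The idea is to let the test functions take small values at the zeros of the eigenfunction, chosen linearly, so that the inequality for the Rayleigh quotient becomes strict. For $p>1$ this gives
\begin{equation}\label{eq:intro}
\Sn(f)\le \#\{j:\lambda_j<\lambda\}+d,\qquad \Sd(f)\le \#\{j:\lambda_j>\lambda\}+d,
\end{equation}
where $\Sn(f)$ and $\Sd(f)$ count strong and dual strong nodal domains, and $d$ is the dimension of the solution space of an explicit linear system (Lemma~\ref{lem:key}). This simplifies the theory in three ways. First, critical point theory disappears. The only topological input is the Borsuk--Ulam theorem, and we do not even use that the numbers $\lambda_j$ are eigenvalues. Second, for $p>1$, Theorems 3 and 4 become two estimates of $d$, and each dual bound has the same proof as its counterpart. For $p=1$, the triangle inequality suffices. Third, the lower bounds \cite[Theorem 13]{GLZ} follow by counting edges. Their proof in \cite{GLZ} goes through interlacing under the removal of vertices and edges, a Perron--Frobenius theorem and the case of forests. As a by-product, we answer a question from \cite[Section 7]{GLZ} on the Fiedler zero set.

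The new step is \eqref{eq:intro}. The other ingredients are variants of known arguments. We prove all of them and credit them where they occur.

Section~\ref{sec:pre} contains the definitions. The upper bounds are proved in Section~\ref{sec:upper}, and the lower bounds in Section~\ref{sec:lower}.

\section{Preliminaries}\label{sec:pre}

Let $G=(V,E)$ be a finite simple graph with $n$ vertices and $c$ connected components. We fix a signature $\sigma:E\to\{\pm1\}$, edge weights $w_{xy}>0$, vertex weights $\mu_x>0$ and a potential $\kappa_x\in\R$. The signed graph $(G,\sigma)$ is \emph{balanced} if the product of the signs around every cycle is $+1$. For $p>1$, put $\Phi_p(s)=|s|^{p-2}s$, with $\Phi_p(0)=0$. This is a multiplicative bijection of $\R$, and we apply it to vectors entrywise. The signed $p$-Laplacian is
\[
\Delta_p^\sigma f(x)=\sum_{y\sim x}w_{xy}\Phi_p\big(f(x)-\sigma_{xy}f(y)\big)+\kappa_x\Phi_p(f(x)).
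\]
For $p=1$, the role of $\Phi_p(s)$ is played by the set $\Sgn(s)=\{\xi\in[-1,1]:\xi s=|s|\}$.

\begin{defn}[eigenfunctions]
A nonzero $f\in\R^V$ is an \emph{eigenfunction} with eigenvalue $\lambda$ if
\begin{equation}\label{eq:eigen}
\sum_{y\sim x}w_{xy}\xi_{xy}+\kappa_x\xi_x=\lambda\mu_x\xi'_x\qquad\text{for all }x\in V.
\end{equation}
For $p>1$, here $\xi_{xy}=\Phi_p(f(x)-\sigma_{xy}f(y))$ and $\xi_x=\xi_x'=\Phi_p(f(x))$. For $p=1$, the equations must hold for some choice of $\xi_{xy}\in\Sgn(f(x)-\sigma_{xy}f(y))$ and $\xi_x,\xi'_x\in\Sgn(f(x))$ with $\xi_{yx}=-\sigma_{xy}\xi_{xy}$. The last relation is automatic for $p>1$. The eigenfunction $f$ has \emph{minimal support} if no eigenfunction with the same eigenvalue is supported on a proper subset of $\{x:f(x)\ne0\}$.
\end{defn}

\begin{defn}[variational eigenvalues]
Let $\mathcal S_p=\{g\in\R^V:\sum_x\mu_x|g(x)|^p=1\}$. The \emph{genus} $\gamma(A)$ of a compact set $A=-A\subset\mathcal S_p$ is the least $m\ge0$ for which there is an odd continuous map $A\to\R^m\setminus\{0\}$. The \emph{variational eigenvalues} $\lambda_1\le\dots\le\lambda_n$ are
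\[
\lambda_k=\inf_{\gamma(A)\ge k}\ \max_{g\in A}\RQ(g),\qquad
\RQ(g)=\frac{\sum_{\{x,y\}\in E}w_{xy}|g(x)-\sigma_{xy}g(y)|^p+\sum_x\kappa_x|g(x)|^p}{\sum_x\mu_x|g(x)|^p}.
\]
\end{defn}

\begin{defn}[nodal domains \cite{GL}]
Given $f\in\R^V$, let $\Omega=\{x:f(x)\neq0\}$, $Z=V\setminus\Omega$, and
\[
E^\pm=\big\{\{x,y\}\in E:\ \pm f(x)\sigma_{xy}f(y)>0\big\}.
\]
The \emph{strong nodal domains} of $f$ are the components of $(\Omega,E^+)$, and $\Sn(f)$ is their number.

Call a walk $y,x_1,\dots,x_j,y'$ a \emph{link} if $j\ge0$, $y,y'\in\Omega$ and all $x_i\in Z$. Vertices may repeat. The link is \emph{positive} if $f(y)f(y')$ times the product of the signs along it is positive. Positive links generate an equivalence relation on $\Omega$, whose classes we call \emph{weak classes}. Each \emph{weak nodal domain} is a weak class with some zeros attached, and the number $\Wn(f)$ of weak nodal domains is the number of weak classes.

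The \emph{dual} counts $\Sd(f)$ and $\Wd(f)$ are defined in the same way with $-\sigma$ in place of $\sigma$. In particular, $\Sd(f)$ is the number of components of $(\Omega,E^-)$.
\end{defn}

Edges of $E^+$ are positive links, so $\Wn(f)\le\Sn(f)$. Likewise $\Wd(f)\le\Sd(f)$.

\section{Nodal domain theorems}\label{sec:upper}

From now on, $f$ is an eigenfunction with eigenvalue $\lambda$, and the numbers $\xi$ in \eqref{eq:eigen} are fixed. The following four theorems are those of \cite{GLZ}.

\begin{theorem}\label{thm:1}
Let $p\ge1$ and $\lambda<\lambda_{k+1}$. Then $\Wn(f)\le\Sn(f)\le k$.
\end{theorem}

\begin{theorem}\label{thm:2}
Let $p\ge1$ and $\lambda>\lambda_k$. Then $\Wd(f)\le\Sd(f)\le n-k$.
\end{theorem}

In the next two statements, $\lambda$ is a variational eigenvalue of variational multiplicity $r$:
\begin{equation}\label{eq:mult}
\lambda_{k-1}<\lambda=\lambda_k=\dots=\lambda_{k+r-1}<\lambda_{k+r},
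\end{equation}
where $\lambda_0=-\infty$ and $\lambda_{n+1}=+\infty$.

\begin{theorem}\label{thm:3}
Let $p>1$ and assume \eqref{eq:mult}. Then
\[
\Wn(f)\le k+c-1\quad\text{and}\quad\Wd(f)\le n-k-r+c+1.
\]
\end{theorem}

\begin{theorem}\label{thm:4}
Let $p\ge1$, assume \eqref{eq:mult}, and let $f$ have minimal support. Then
\[
\Sn(f)\le k\quad\text{and}\quad\Sd(f)\le n-k-r+2.
\]
If $p=1$, then $\Sn(f)=1$. If $p=1$ and $(G,\sigma)$ is balanced, then $f$ has at least $k+r-2$ zeros.
\end{theorem}

For the proofs, put
\[
n_-=\#\{j:\lambda_j<\lambda\},\qquad n_+=\#\{j:\lambda_j>\lambda\}.
\]
Under \eqref{eq:mult} we have $n_-=k-1$ and $n_+=n-k-r+1$. We work with the function
\[
Q(g)=\sum_{\{x,y\}\in E}w_{xy}|g(x)-\sigma_{xy}g(y)|^p+\sum_{x\in V}(\kappa_x-\lambda\mu_x)|g(x)|^p,
\]
which has the sign of $\RQ(g)-\lambda$ for $g\neq0$. The first lemma is standard, and it is all we need to know about the $\lambda_j$.

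\begin{lemma}\label{lem:count}
Let $X\subset\R^V$ be a linear subspace.
\begin{itemize}
\item[(i)] If $Q\le0$ on $X$, then $\dim X\le n-n_+$. If $Q<0$ on $X\setminus\{0\}$, then $\dim X\le n_-$.
\item[(ii)] If $Q\ge0$ on $X$, then $\dim X\le n-n_-$. If $Q>0$ on $X\setminus\{0\}$, then $\dim X\le n_+$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $m=\dim X\ge1$. By the Borsuk--Ulam theorem there is no odd continuous map $S^{m-1}\to\R^{m-1}\setminus\{0\}$, so $\gamma(X\cap\mathcal S_p)\ge m$. If $A$ misses $X$, the quotient map $\R^V\to\R^V/X$ shows that $\gamma(A)\le n-m$. Hence
\begin{equation}\label{eq:minmax}
\lambda_m\le\max_{X\cap\mathcal S_p}\RQ\quad\text{and}\quad\lambda_{n-m+1}\ge\min_{X\cap\mathcal S_p}\RQ,
\end{equation}
which give (i) and (ii).
\end{proof}

We regard $\R^\Omega$ and $\R^Z$ as subspaces of $\R^V$. For $t\in\R^\Omega$, let $tf$ be the function $x\mapsto t_xf(x)$. The map $t\mapsto tf$ is linear and injective. Define
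\begin{gather*}
T=\{t\in\R^\Omega:t_x=t_y\text{ for all }\{x,y\}\in E^+\},\\
\overline T=\{t\in\R^\Omega:t_x=t_y\text{ for all }\{x,y\}\in E^-\},\qquad L=T\cap\overline T.
\end{gather*}
Then $\dim T=\Sn(f)$ and $\dim\overline T=\Sd(f)$. For an edge $\{x,y\}$, set
\[
D_{xy}(t)=|at_x+bt_y|^p-\xi_{xy}\big(a|t_x|^p+b|t_y|^p\big),\qquad\text{where }a=f(x),\quad b=-\sigma_{xy}f(y).
\]
This expression is symmetric in $x$ and $y$. The next lemma is a discrete Picone inequality; compare \cite{Amg,TH} and \cite[Lemmas 1 and 2]{GLZ}.

\begin{lemma}\label{lem:picone}
Let $p\ge1$ and $t\in\R^\Omega$. Then $Q(tf)=\sum_{\{x,y\}\in E}w_{xy}D_{xy}(t)$. The term $D_{xy}(t)$ vanishes if $t_x=t_y$ or the edge meets $Z$. Otherwise it is nonnegative on $E^+$ and nonpositive on $E^-$, and it is nonzero if $p>1$. Consequently,
\[
Q(tf)\le0\ \text{ for }t\in T,\qquad Q(tf)\ge0\ \text{ for }t\in\overline T,
\]
and for $p>1$ equality in either case forces $t\in L$.
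\end{lemma}

\begin{proof}
Multiply \eqref{eq:eigen} by $|t_x|^pf(x)$ and sum over $x$. This gives
\[
\sum_{\{x,y\}\in E}w_{xy}\xi_{xy}\big(a|t_x|^p+b|t_y|^p\big)+\sum_{x\in V}(\kappa_x-\lambda\mu_x)|t_xf(x)|^p=0,
\]
and subtracting this from $Q(tf)$ proves the identity. Since $\xi_{xy}(a+b)=|a+b|^p$, we have $D_{xy}(t)=0$ when $t_x=t_y$ or $ab=0$. Assume that neither holds. If $a+b\ne0$, then
\[
D_{xy}(t)=|a+b|^p\,\psi\Big(\frac a{a+b}\Big),\qquad \psi(\theta)=|\theta t_x+(1-\theta)t_y|^p-\theta|t_x|^p-(1-\theta)|t_y|^p.
\]
The function $\psi$ is convex on $\R$, strictly so for $p>1$, and $\psi(0)=\psi(1)=0$. The number $a/(a+b)$ lies in $(0,1)$ on $E^-$, where $ab>0$, and outside $[0,1]$ on $E^+$, where $ab<0$. This gives the stated signs. If $a+b=0$, the edge lies in $E^+$. Then $D_{xy}(t)=|a|^p|t_x-t_y|^p>0$ for $p>1$, and $D_{xy}(t)=|a||t_x-t_y|-\xi_{xy}a(|t_x|-|t_y|)\ge0$ for $p=1$.
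\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:1} and \ref{thm:2}]
Apply Lemma~\ref{lem:count} to $\{tf:t\in T\}$ and $\{tf:t\in\overline T\}$. We get $\Sn(f)\le n-n_+$ and $\Sd(f)\le n-n_-$. Finally, $\lambda<\lambda_{k+1}$ implies $n_+\ge n-k$, and $\lambda>\lambda_k$ implies $n_-\ge k$.
\end{proof}

We now come to the main step. For $p>1$, define a linear map $B:\R^\Omega\to\R^Z$, a subspace $K$ and a number $d$ by
\[
(Bu)_x=\sum_{y\in\Omega,\ y\sim x}w_{xy}\Phi_p\big(-\sigma_{xy}f(y)\big)\,u_y,\qquad K=L\cap\ker B,\qquad d=\dim K.
\]
Let $\one$ be the constant function $1$ on $\Omega$. The definition of $\Delta_p^\sigma$ and the eigenvalue equation at the zeros of $f$ give
\begin{equation}\label{eq:B}
\Delta_p^\sigma(tf)\big|_Z=B\Phi_p(t)\quad\text{for }t\in\R^\Omega,\qquad\text{and}\qquad B\one=0.
\end{equation}

\begin{lemma}\label{lem:key}
For $p>1$, we have $\Sn(f)\le n_-+d$ and $\Sd(f)\le n_++d$.
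\end{lemma}

\begin{proof}
The indicator functions of the strong nodal domains form a basis of $T$, so some $\Sn(f)-d$ of them span a complement $U$ of $K$ in $T$. As $U$ and $L$ are each spanned by indicators of disjoint sets, $\Phi_p$ maps $U\cap L$ into itself. Since $B$ is injective on $U\cap L$, there is a linear map $C:\R^Z\to\R^\Omega$ with $CBu=u$ for $u\in U\cap L$. Therefore
\begin{equation}\label{eq:beta}
\beta(t):=\langle C^{\top}t,B\Phi_p(t)\rangle\quad\text{satisfies}\quad\beta(t)=\langle t,\Phi_p(t)\rangle>0\quad\text{for }0\ne t\in U\cap L,
\end{equation}
where $\langle\cdot,\cdot\rangle$ is the standard inner product. Consider the linear subspace
\[
X_\varepsilon=\{tf-\varepsilon C^\top t:\ t\in U\}.
\]
It has dimension $\Sn(f)-d$, because $C^\top t$ is supported on $Z$. The function $Q$ is $C^1$, and by \eqref{eq:B} its gradient at $tf$ equals $pB\Phi_p(t)$ on $Z$. Hence
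\begin{equation}\label{eq:taylor}
Q(tf-\varepsilon C^\top t)=Q(tf)-p\varepsilon\beta(t)+o(\varepsilon)
\end{equation}
uniformly over unit vectors $t\in U$.

We claim that $Q<0$ on $X_\varepsilon\setminus\{0\}$ for small $\varepsilon>0$. If not, \eqref{eq:taylor} is nonnegative along a sequence $\varepsilon_j\downarrow0$ and a convergent sequence of unit vectors $t^j\to t$ in $U$. Passing to the limit gives $Q(tf)\ge0$, so $t\in L$ by Lemma~\ref{lem:picone}. Dropping the term $Q(t^jf)\le0$ and dividing by $\varepsilon_j$ before passing to the limit gives $\beta(t)\le0$. This contradicts \eqref{eq:beta}. The claim and Lemma~\ref{lem:count} yield $\Sn(f)-d\le n_-$.

For the dual bound, choose $U$ in the same way inside $\overline T$ and use the functions $tf+\varepsilon C^\top t$. The same argument, applied to $-Q$, shows that $Q>0$ on this subspace away from $0$. Thus $\Sd(f)-d\le n_+$.
\end{proof}

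\begin{example}
Take the star with centre $0$ and leaves $1,\dots,4$, with $\sigma,w,\mu\equiv1$, $\kappa\equiv0$ and $p>1$. The function $f=(0,1,1,-1,-1)$ has eigenvalue $1$. Here $\Sn(f)=\Sd(f)=4$, $d=3$, and $Q(tf)=0$ for all $t$. Giving the centre a small value $s$, we find
\[
Q(s,1,0,0,0)=|1-s|^p-1+2|s|^p=-ps+o(s).
\]
The two signs of $s$ provide the two test spaces of Lemma~\ref{lem:key}.
\end{example}

It remains to estimate $d$. The computation at a zero in the next proof is the one behind the discrete unique continuation lemmas of \cite{DGLS,GL}.

\begin{proof}[Proof of Theorem \ref{thm:3}]
Let $W\subset T$ be the space of functions that are constant on each weak class, and let $u\in W\cap K$. We show that $u$ takes equal values at the two ends of every link.

Let $x\in Z$ have a neighbour $y'\in\Omega$. Split the neighbours $v\in\Omega$ of $x$ into two groups according to the sign of $\sigma_{xv}f(v)$. Both groups are nonempty, since $(B\one)_x=0$. Two vertices of one group are joined by a positive link through $x$, so $u$ is constant on each group. In the equation $\big(B(u-u_{y'}\one)\big)_x=0$, the group of $y'$ contributes nothing, and the coefficients of the other group all have the same sign. Hence $u=u_{y'}$ on both groups.

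Now take a link $y,x_1,\dots,x_j,y'$. If $j=0$, then $u_y=u_{y'}$ because $u\in L$. If $j\ge1$, one of the two groups at $x_j$ contains a vertex $v$ for which the link $y,x_1,\dots,x_j,v$ is positive. Then $u_y=u_v=u_{y'}$.

Every path between vertices of $\Omega$ is a concatenation of links. So $u$ is constant on the part of $\Omega$ in each component of $G$, and $\dim(W\cap K)\le c$. By Lemma~\ref{lem:key},
\[
\Wn(f)+d-c\le\dim(W+K)\le\dim T\le n_-+d,
\]
that is, $\Wn(f)\le n_-+c$. Replacing $\sigma$ by $-\sigma$ in the definition of the weak classes only interchanges the two groups at each zero. The same argument inside $\overline T$ therefore gives $\Wd(f)\le n_++c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:4} for $p>1$]
Let $0\ne u\in K$ and $t=\Phi_p^{-1}(u)\in L$. The function $tf$ satisfies the eigenvalue equation on $Z$ by \eqref{eq:B}. It also satisfies it at each $x\in\Omega$, since it agrees with the multiple $t_xf$ of $f$ at $x$ and at all neighbours of $x$. By minimality of the support, $u$ has no zero in $\Omega$. Evaluation at a vertex of $\Omega$ is thus injective on $K$, so $d\le1$. Lemma~\ref{lem:key} finishes the proof.
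\end{proof}

For $p=1$ we reuse the numbers $\xi$ of $f$ for another function, as in \cite{Chang,CSZ} and \cite[Lemma 6]{GLZ}. The point is that this already gives a strict inequality for $Q$.

\begin{proof}[Proof of Theorem \ref{thm:4} for $p=1$]
Fix $o\in\Omega$. We claim that
\begin{equation}\label{eq:claim}
\text{if }0\ne t\in\R^\Omega\text{ and }t_o=0,\text{ then }D_{xy}(t)>0\text{ for some }\{x,y\}\in E^+.
\end{equation}
Suppose not. On $E^+$ we have $ab<0$, so $\big|a|t_x|+b|t_y|\big|\le|at_x+bt_y|$ and hence $0\le D_{xy}(|t|)\le D_{xy}(t)\le0$. On $E^-$ we have $D_{xy}(|t|)=0$, because $\xi_{xy}$ is the common sign of $a$ and $b$. On edges meeting $Z$ the same holds by Lemma~\ref{lem:picone}. For $g=|t|f$, the equality $D_{xy}(|t|)=0$ says exactly that $\xi_{xy}\in\Sgn(g(x)-\sigma_{xy}g(y))$. Also $\xi_x,\xi_x'\in\Sgn(f(x))\subset\Sgn(g(x))$. By \eqref{eq:eigen}, $g$ is an eigenfunction with eigenvalue $\lambda$ supported in $\Omega\setminus\{o\}$. This contradicts minimality and proves \eqref{eq:claim}.

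For $t\in T$, all $D_{xy}(t)$ vanish on $E^+$. By \eqref{eq:claim}, the map $t\mapsto t_o$ is injective on $T$, so $\Sn(f)=1\le k$. For $0\neq t\in\overline T$ with $t_o=0$, Lemma~\ref{lem:picone} and \eqref{eq:claim} give $Q(tf)>0$. Hence $\Sd(f)-1\le n_+$ by Lemma~\ref{lem:count}.

Finally, let $(G,\sigma)$ be balanced. Since $(\Omega,E^+)$ is connected, an edge of $E^-$ and a path in $E^+$ joining its ends would form a cycle of sign $-1$. So $E^-=\emptyset$, and $n-|Z|=\Sd(f)\le n-k-r+2$.
\end{proof}

\begin{remark}
The genus enters only through \eqref{eq:minmax}. Theorems 1--4 therefore hold for every nondecreasing sequence $\lambda_1,\dots,\lambda_n$ that satisfies \eqref{eq:minmax} for all subspaces, whether or not its terms are critical values. One example is the sequence of min-max values of $\RQ$ over linear subspaces.
\end{remark}

\begin{remark}
For $p=2$, Lemma~\ref{lem:key} reflects a familiar fact: a symmetric block matrix with a zero diagonal block and an off-diagonal block of rank $\rho$ has at least $\rho$ eigenvalues of each sign. In that case Lin \cite[Section 4]{Lin} proved the bounds of Lemma~\ref{lem:key} with $\dim L-s$ in place of $d$, where $s$ counts certain cut vertices called signed zeros.
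\end{remark}

\section{Lower bounds of the number of strong nodal domains}\label{sec:lower}

Lower bounds go back to Berkolaiko \cite{Ber} and Xu and Yau \cite{XY} for $p=2$, and to \cite{DPT} for $p>1$. Short proofs in the linear case appear in \cite{BBG,Lin}. We use the duality count of \cite{GL,Lin}, which Lemma~\ref{lem:key} makes effective for all $p>1$.

The cyclomatic number of a graph is its number of edges, minus its number of vertices, plus its number of components. Let $l'$, $l^+$ and $l^-$ be the cyclomatic numbers of $G'=(\Omega,E^+\cup E^-)$, $(\Omega,E^+)$ and $(\Omega,E^-)$. Let $c'=\dim L$ be the number of components of $G'$. The \emph{Fiedler zero set} $\mathcal F\subset Z$ of \cite{GL} consists of the zeros that lie on a cycle of $G$ or have no neighbour in $\Omega$.

\begin{theorem}\label{thm:5}
Let $f$ be an eigenfunction with eigenvalue $\lambda$.
\begin{itemize}
\item[(i)] If $p\ge1$ and $\lambda>\lambda_k$, then $\Sn(f)\ge k-l'+l^++l^--|Z|+c'$.
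\item[(ii)] If $p>1$ and \eqref{eq:mult} holds, then $\Sn(f)\ge k+r-1-l'+l^++l^--|\mathcal F|$.
\end{itemize}
\end{theorem}

Since $l^-\ge0$ and $\mathcal F\subset Z$, this contains \cite[Theorem 13]{GLZ}, with $r$ understood as the variational multiplicity, as it is in the proof given there. For $p=2$, the bound with $|\mathcal F|$ in place of $|Z|$ is due to Ge and Liu \cite[Theorem 6.6]{GL}. Its validity for other $p$ was left open in \cite[Section 7]{GLZ}.

\begin{proof}
In $l^++l^--l'$ the edge counts cancel, which leaves
\begin{equation}\label{eq:euler}
\Sn(f)=\big(n-\Sd(f)\big)-l'+l^++l^--|Z|+c'.
\end{equation}
Part (i) now follows from Theorem~\ref{thm:2}.

For (ii), Lemma~\ref{lem:key} gives $n-\Sd(f)\ge k+r-1-d$. As $c'-d=\dim B(L)$, it suffices by \eqref{eq:euler} to show that $\dim B(L)\ge|Z\setminus\mathcal F|$. Let $x\in Z\setminus\mathcal F$, and let $y\in\Omega$ be a neighbour of $x$. Let $H$ be the component of $G-x$ containing $y$, and let $u\in L$ be the indicator function of $H\cap\Omega$. Since $x$ lies on no cycle, $y$ is its only neighbour in $H$, so $(Bu)_x\ne0$. For any other zero $x'$, the neighbours of $x'$ in $\Omega$ lie in a single component of $G-x$. Thus $u$ is constant on them, and $(Bu)_{x'}=0$ because $B\one=0$. Hence $B(L)$ contains the indicator function of every vertex of $Z\setminus\mathcal F$, as required.
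\end{proof}

\end{document}
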